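# Sharp small-noise asymptotics for densities of SPDEs with spatially correlated noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p^\varepsilon$ be the density of $u^\varepsilon(t,x)$, where $u^\varepsilon$ solves an SPDE with spatially correlated multiplicative noise of size $\varepsilon$. Sanz-Solé and Süß proved Varadhan-type bounds for $p^\varepsilon$ with smooth, uniformly elliptic coefficients. We prove $\varepsilon^2\log p^\varepsilon\to-I$ locally uniformly on $\mathbb R$ for merely Lipschitz elliptic coefficients, with no large deviation or support hypothesis. For $C^{2,1}$ coefficients we determine $\lim \varepsilon e^{I(y)/\varepsilon^2}p^\varepsilon(y)$ at every $y$, with no assumption on the minimizing controls. The limit is finite exactly when all minimizers are nondegenerate, and any divergence is at most polynomial. For the heat equation we need only Dalang's condition and $\sigma(y)\ne0$.

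## 1. Setting and results

### 1.1 Setting

Fix $t>0$ and $x\in\mathbb R^d$. Let $\Gamma$ be a nonnegative, nonnegative definite tempered measure with spectral measure $\mu$. Let $\mathcal H$ be the completion of Schwartz space under $\int|\mathcal F\varphi|^2d\mu$, and let $H=L^2([0,t];\mathcal H)$, with norm $|\cdot|$. The noise is a cylindrical Wiener process $W$ on $\mathcal H$ with filtration $(\mathscr F_s)$. We write $W(k)$ for the stochastic integral of $k$.

The fundamental solution $\Lambda(s)$ is a finite nonnegative measure. For a field $Z$ on $[0,t]\times\mathbb R^d$ and $P=(s,z)$, let $\Lambda_PZ\in H$ be $s'\mapsto 1_{s'<s}Z(s',z')\Lambda(s-s',z-dz')$. Put
$$SZ(P)=W(\Lambda_PZ),\quad K_hZ(P)=\langle\Lambda_PZ,h\rangle,\quad BZ(P)=\int_0^s\!\!\int Z(s',z')\Lambda(s-s',z-dz')\,ds'.$$
For $\varepsilon\in[0,1]$ and $h\in H$, let $u^{\varepsilon,h}$ solve
$$u=w+(\varepsilon S+K_h)\sigma(u)+Bb(u).\tag{1.1}$$
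The case $h=0$ is the mild SPDE of [SS]. Write
$$F^{\varepsilon,h}=u^{\varepsilon,h}(t,x),\quad F^\varepsilon=F^{\varepsilon,0},\quad \Phi^h=u^{0,h},\quad \Phi(h)=\Phi^h(t,x),\quad y_0=\Phi(0),$$
$$I(y)=\inf\{\tfrac12|h|^2:\Phi(h)=y\},\qquad U=\{\sigma\neq0\},\qquad D=\{y\in U:I(y)<\infty\}.$$

Let $J(s)=\int|\mathcal F\Lambda(s)|^2d\mu$, $g(\delta)=\int_0^\delta J(s)ds$ and $m(\delta)=\int_0^\delta\Lambda(s)(\mathbb R^d)ds$.

**Standing assumptions.** The function $w$ is bounded and continuous, $\sigma$ and $b$ are Lipschitz, and for some $\alpha\in(0,1]$,
$$0<g(\delta)<\infty,\qquad m(\delta)\le Cg(\delta)^{\alpha/2}\qquad(0<\delta\le t).\tag{1.2}$$
Moreover, one of the following holds:

* **(Ell)** $\sigma_0:=\inf|\sigma|>0$;
* **(Heat)** $\Lambda(s,z)=(4\pi s)^{-d/2}e^{-|z|^2/4s}$, with no further condition on $\sigma$.

Condition (1.2) follows from (A1) and (A3) of [SS]. It holds for the heat equation, and for the wave equation with $d\le3$, whenever $\Gamma\ne0$ satisfies Dalang's condition $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$. Indeed $m=\delta$, $g\ge c\delta$ in the first case, and $m=\delta^2/2$, $g\ge c\delta^3$ in the second.

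### 1.2 Previous results

Extending Márquez-Carreras and Sarrà [MSa], Sanz-Solé and Süß [SS] treat $C^\infty$ coefficients under (Ell). They prove $\liminf\varepsilon^2\log p^\varepsilon(y)\ge-I(y)$ in the interior of the support, and an upper bound conditional on a large deviation principle. Such principles are known for classes of wave equations (see [SS]) and heat equations [EM]. To my knowledge these are the best results for this class of equations. They rest on Malliavin smoothness, as does the recent abstract criterion [Z].

Beyond the logarithmic scale, density expansions are known for the heat equation on $[0,1]$ [MS, KMS]. The Laplace method at nondegenerate minimizers is classical for diffusions and suitably regular Wiener functionals [BA, KS, DFJV]. It has been carried out for Laplace functionals of a singular SPDE [FK]. The Carleman–Fredholm form of our constant is the one familiar from that theory; see also [SG].

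### 1.3 New results

**Theorem 1.** Under the standing assumptions:

(a) For each $\varepsilon\in(0,1]$, the law of $F^\varepsilon$ has a locally Hölder continuous density $p^\varepsilon$ on $U$.

(b) $D$ is open, $I$ is continuous on $D$, and
$$\lim_{\varepsilon\downarrow0}\varepsilon^2\log p^\varepsilon(y)=-I(y)\quad\text{for every }y\in U,$$
uniformly on compact subsets of $D$.

(c) Under (Ell), $D=\mathbb R$ and $p^\varepsilon(y)>0$ for all $y\in\mathbb R$ and $\varepsilon\in(0,1]$.

For the sharp asymptotics we assume

* **(Reg)** $\sigma,b\in C^2$, and $\sigma'',b''$ are bounded and Lipschitz.

Evaluating the coefficients at $\Phi^h$, define fields $\mathcal N,\mathcal Q$ by
$$\mathcal N=S\sigma+K_h(\sigma'\mathcal N)+B(b'\mathcal N),$$
$$\mathcal Q=S(\sigma'\mathcal N)+K_h(\sigma'\mathcal Q+\tfrac12\sigma''\mathcal N^2)+B(b'\mathcal Q+\tfrac12b''\mathcal N^2).$$
Let $N,Q$ be their values at $(t,x)$.

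For $y\in D$, let $\mathcal M(y)$ be the set of minimizers in the definition of $I(y)$. We show below that it is nonempty, and that each $h\in\mathcal M(y)$ satisfies $\nabla\Phi(h)\neq0$ and $h=\lambda\nabla\Phi(h)$ for some $\lambda\in\mathbb R$. The Hessian $A$ of $\Phi$ at $h$ is Hilbert–Schmidt.

Let $\mathbf e=\nabla\Phi(h)/|\nabla\Phi(h)|$, and let $A^\perp$ be the compression of $A$ to $\mathbf e^\perp$, with eigenvalues $a_i$. Call $h$ *nondegenerate* if $\lambda a_i<1$ for all $i$. In that case put
$$\mathsf C(h)=\frac{\exp\big(\lambda\,\mathbb EQ-\frac\lambda2\langle A\mathbf e,\mathbf e\rangle\big)}{\sqrt{2\pi}\,|\nabla\Phi(h)|}\prod_i\big[(1-\lambda a_i)e^{\lambda a_i}\big]^{-1/2}.$$
Otherwise put $\mathsf C(h)=\infty$.

**Theorem 2.** Assume also (Reg).

(a) For each compact $Y\subset D$ there are $c,C,\nu,\varepsilon_0>0$ such that
$$c\,\varepsilon^{-1}e^{-I(y)/\varepsilon^2}\le p^\varepsilon(y)\le C\varepsilon^{-\nu}e^{-I(y)/\varepsilon^2}\qquad(y\in Y,\ \varepsilon\le\varepsilon_0).$$
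In particular, $\varepsilon^2\log p^\varepsilon(y)+I(y)$ is of exact order $\varepsilon^2\log(1/\varepsilon)$.

(b) For every $y\in D$,
$$\lim_{\varepsilon\downarrow0}\varepsilon\,e^{I(y)/\varepsilon^2}p^\varepsilon(y)=\sum_{h\in\mathcal M(y)}\mathsf C(h)\in(0,\infty].$$
The limit is finite if and only if all minimizers are nondegenerate.

(c) If $y_0\in U$, then for all $y$ near $y_0$ the minimizer is unique and nondegenerate.

Under (A1)–(A5) of [SS], both theorems apply with $D=\mathbb R$. The exponent $\nu$ is not explicit, and nothing is claimed at zeros of $\sigma$.

The main tool is a multiplicative comparison between the density and its local averages (Lemma 5), valid for moments of order up to $\varepsilon^{-2}$. It refines the one-step Gaussian approximation of Fournier and Printems [FP]. We also use the variational formula of Boué, Budhiraja and Dupuis [BD], and a rotation argument of Kindler and O'Donnell [KO].

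## 2. Basic estimates

A *control* is a predictable $H$-valued $v$ with $\|v\|_\infty:=\operatorname{ess\,sup}|v|<\infty$. Call $(\varepsilon,p,v)$ *$L$-admissible* if $\varepsilon\in[0,1]$, $p\ge2$, $\varepsilon^2p\le L$ and $\|v\|_\infty\le L$. In Sections 2–4, constants may depend on $L$ and on a given compact set $Y$, but not otherwise on $\varepsilon,p,v$. Put $[Z]_p=\sup_P\|Z(P)\|_p$.

Let $\Gamma_\tau\ge0$ be the Gaussian mollification of $\Gamma$. For finite signed measures in $\mathcal H$,
$$\langle\nu_1,\nu_2\rangle_{\mathcal H}=\lim_{\tau\downarrow0}\iint\Gamma_\tau(z-z')\nu_1(dz)\nu_2(dz'),$$
and the limit is monotone when $\nu_1=\nu_2$. This has three consequences.

* **(P1)** Nonnegative measures have nonnegative inner products, and $|Z|\le Z'$ implies $|\Lambda_PZ|\le|\Lambda_PZ'|$.
* **(P2)** By Minkowski's inequality, $\big\||\Lambda_PZ|\big\|_p\le\big|\Lambda_P\|Z(\cdot)\|_p\big|$ for $p\ge2$. The same holds for signed kernels, with a dominating kernel on the right.
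* **(P3)** If $Z_j\to0$ boundedly and pointwise, then $|\Lambda_PZ_j|\to0$.

For (P3), we may assume $0\le Z_j\le1$, so that $|\Lambda_PZ_j|^2\le\langle\Lambda_PZ_j,\Lambda_P1\rangle$. The Fourier transforms are bounded in $L^2(ds\,d\mu)$ and tend to $0$ pointwise, hence weakly.

The Burkholder–Davis–Gundy constant is at most $2\sqrt p$ [CK]. So in the norm $\sup_{s,z}e^{-\beta s}\|Z(s,z)\|_p$, the operators $\varepsilon S+K_v$ and $B$ have norms at most
$$(2\varepsilon\sqrt p+\|v\|_\infty)\Big(\int_0^te^{-2\beta s}dg(s)\Big)^{1/2}\quad\text{and}\quad\int_0^te^{-\beta s}dm(s).$$
Both tend to $0$ as $\beta\to\infty$, uniformly over admissible triples. This is the usual contraction argument [D], and it solves (1.1) for every control.

**Lemma 3.** (i) Let $(\varepsilon,p,v)$ be $L$-admissible and $[X]_p<\infty$. If $X=f+(\varepsilon S+K_v)Z+BZ'$ with $|Z|+|Z'|\le C|X|$, then $[X]_p\le C[f]_p$.

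(ii) Let $X_j=f_j+K_{h_j}Z_j+BZ_j'$ be uniformly bounded deterministic fields, with $(h_j)$ bounded and $|Z_j|+|Z_j'|\le C|X_j|$. If $f_j\to0$ pointwise, then $X_j\to0$ pointwise.

*Proof.* For (i), take $\beta$ large. For (ii), (P1) and (P3) show that $\bar X=\limsup|X_j|$ satisfies $\bar X(P)\le C|\Lambda_P\bar X|+CB\bar X(P)$. Taking $\beta$ large gives $\bar X=0$. ∎

In particular, for admissible triples,
$$[u^{\varepsilon,v}]_p\le C,\qquad[u^{\varepsilon,v}-\Phi^{v'}]_p\le C(\varepsilon\sqrt p+\|v-v'\|_\infty).\tag{2.1}$$

Write $W+v$ for $W+\int_0^\cdot v\,ds$. Girsanov's theorem and uniqueness give $u^{\varepsilon,h}(W+v)=u^{\varepsilon,h+\varepsilon v}$. The Cameron–Martin formula reads
$$\mathbb P(W\in\mathcal E)=e^{-|h|^2/2\varepsilon^2}\,\mathbb E\big[e^{-W(h)/\varepsilon};\,W+h/\varepsilon\in\mathcal E\big].\tag{2.2}$$

We also use the following principle.

**(V)** *If $\mathbb P(W+v\in\mathcal E)\le\beta$ for every control with $\frac12\|v\|_\infty^2\le M$, then $\mathbb P(W\in\mathcal E)\le e^{-(1-\beta)M}$.*

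To prove it, recall from [BD] that for bounded Borel $f$,
$$-\log\mathbb Ee^{-f(W)}=\inf_v\mathbb E\big[\tfrac12|v|^2+f(W+v)\big],$$
the infimum being over predictable square-integrable $v$. Take $f=M1_{\mathcal E^c}$, and let $v'$ be $v$ cut off when its energy $\frac12\int_0^s|v|_{\mathcal H}^2$ reaches $M$. On $\{W+v'\notin\mathcal E\}$ the bracket is at least $M$. So the infimum is at least $(1-\beta)M$, which proves (V).

## 3. Comparing the density with its local averages

For small $r>0$, let $\delta=\delta_r$ be the least solution of $g(\delta)=r^2$, and let $\chi(s)=1_{s>t-\delta}$. If $Z=\chi Z$, then by (P2) and (1.2),
$$[SZ]_p\le2\sqrt p\,r[Z]_p,\qquad[K_hZ]_p\le|h|\,r[Z]_p,\qquad[BZ]_p\le Cr^\alpha[Z]_p.\tag{3.1}$$

In this section $h$ is deterministic, $(\varepsilon,p,h)$ is $L$-admissible, $u=u^{\varepsilon,h}$ and $F=u(t,x)$. Switch off the noise after time $t-\delta$ by letting
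$$\bar u=w+\varepsilon S((1-\chi)\sigma(\bar u))+K_h\sigma(\bar u)+Bb(\bar u).$$
The whole field $\bar u$ is $\mathscr F_{t-\delta}$-measurable. Put
$$F_r=\bar u(t,x)+\varepsilon S(\chi\sigma(\bar u))(t,x),\qquad V_r=|\Lambda_{t,x}\chi\sigma(\bar u)|.$$
Given $\mathscr F_{t-\delta}$, the variable $F_r$ is Gaussian with standard deviation $\varepsilon V_r$.

**Lemma 4.** We have
$$[u-\bar u]_p\le C\varepsilon\sqrt p\,r,\qquad\|F-F_r\|_p\le C\varepsilon\sqrt p\,r^{1+\alpha}.\tag{3.2}$$
For compact $Y\subset U$ there are $c,r_0>0$ such that
$$\mathbb P(F\in Y,\ V_r<cr)\le(Cr^{1/2})^p\qquad(r\le r_0).\tag{3.3}$$

*Proof.* The difference $u-\bar u$ vanishes up to time $t-\delta$, and
$$u-\bar u=\varepsilon S(\chi\sigma(\bar u))+(\varepsilon S+K_h)(\sigma(u)-\sigma(\bar u))+B(b(u)-b(\bar u)).$$
Lemma 3 and (3.1) give the first bound in (3.2). Applying (3.1) to the last two terms gives the second.

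Under (Ell), $\sigma$ has constant sign, so $V_r\ge\sigma_0r$ by (P1).

Now assume (Heat). Then $J$ is decreasing, so $g$ is concave and $\delta\le Cr^2$. Set $\tau=\delta/r$. For small $r$ we have $2\delta\le\tau\le Cr$ and $g(\tau)\le r$. Let $\tilde u=u-w$. We claim that for $s\in(t-\delta,t]$,
$$\|\tilde u(s,z)-\tilde u(t,x)\|_p\le Cr^{1/2}\psi(z),\qquad\psi(z):=1+|z-x|/\sqrt\delta.\tag{3.4}$$
Times after $t-\tau$ contribute at most $C(g(\tau)^{1/2}+\tau)\le Cr^{1/2}$ to either integral representation. For $s'\le t-\tau$ and $\vartheta=t-s'$, the derivative bounds for the Gaussian kernel give
$$|\Lambda(s-s',z-z')-\Lambda(\vartheta,x-z')|\le C\Big(\frac\delta\tau+\frac{|z-x|}{\sqrt\tau}\Big)\big(\Lambda(4\vartheta,z-z')+\Lambda(4\vartheta,x-z')\big).$$
The kernels on the right have bounded $H$-norm and mass. The prefactor is at most $Cr^{1/2}\psi(z)$. So (P2) and (2.1) yield (3.4).

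For $s>t-\delta$ we have $\psi(z)\Lambda(t-s,x-z)\le C\Lambda(2(t-s),x-z)$, hence $|\Lambda_{t,x}\chi\psi|\le Cr$. Since $w$ is bounded and continuous, $|w(s,z)-w(t,x)|\le o(1)\psi(z)$ on this time interval as $r\to0$. Together with (3.2) and (3.4), this gives
$$V_r\ge|\sigma(F)|\,r-C|\Lambda_{t,x}\chi(\bar u-F)|\ge(|\sigma(F)|-o(1))\,r-\Xi,$$
where $o(1)$ is deterministic and $\|\Xi\|_p\le Cr^{3/2}$. Markov's inequality proves (3.3). ∎

For $\varepsilon>0$ and a random weight $G\in[0,1]$, define
$$q_G(y,a)=\frac1{2a}\,\mathbb E[G;\,|F-y|\le\varepsilon a].$$
Set $\kappa=\alpha/(4+2\alpha)$. Define $r(a)$ by $a=r^{1+\alpha/2}$, and let $\mathscr G_a=\mathscr F_{t-\delta_{r(a)}}$. These σ-fields increase as $a$ decreases.

**Lemma 5.** Let $Y\subset U$ be compact and $p\ge2/\kappa$. There is $a_0=a_0(L,Y)>0$ such that for $y\in Y$, $0<a'\le a\le a_0$ and $\mathscr G_a$-measurable $G\in[0,1]$,
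$$|q_G(y,a')-q_G(y,a)|\le Ca^\kappa q_G(y,a)+a^{-1}(C\sqrt p\,a^\kappa)^p.\tag{3.5}$$

*Proof.* Let $r=r(a)$ and $\omega=a^\kappa=r^{\alpha/4}$. Then $a=r\omega^2$ and $r^{1+\alpha}=a\omega^2$. Write $\Delta$ for any quantity of the form $(C\sqrt p\,\omega)^p$. By Lemma 4, for a compact neighbourhood $Y'\subset U$ of $Y$,
$$\mathbb P(|F-F_r|>\varepsilon a\omega)+\mathbb P(F\in Y',\,V_r<cr)\le\Delta.$$
Let $G'=G1_{V_r\ge cr}$, which is $\mathscr G_a$-measurable. Take $a_1,a_2\in[a/2,a]$ and $y_1,y_2\in Y$ with $|y_1-y_2|\le\varepsilon a$. Then
$$\mathbb E[G;|F-y_1|\le\varepsilon a_1]\le\mathbb E[G';|F_r-y_1|\le\varepsilon(a_1+a\omega)]+\Delta,$$
$$\mathbb E[G';|F_r-y_2|\le\varepsilon(a_2-a\omega)]\le\mathbb E[G;|F-y_2|\le\varepsilon a_2]+\Delta.$$

A Gaussian density $\gamma$ with standard deviation at least $cr$ satisfies
$$\gamma(z)\le(1+C\omega)\gamma(z')+Cr^{-1}e^{-1/(2\omega^2)}\qquad(|z-z'|\le4a).$$
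Indeed, if $z$ is more than $1/\omega$ standard deviations from the mean, the last term suffices. Otherwise $\log(\gamma(z)/\gamma(z'))\le C(a/(r\omega)+a^2/r^2)\le C\omega$.

Apply this to the conditional density of $F_r/\varepsilon$, and average $z$ and $z'$ over the two intervals above. Since $e^{-1/(2\omega^2)}\le(\sqrt p\,\omega)^p$, we obtain
$$q_G(y_1,a_1)\le(1+Ca^\kappa)\,q_G(y_2,a_2)+a^{-1}(C\sqrt p\,a^\kappa)^p.\tag{3.6}$$
Iterate (3.6), in both directions, along the scales $2^{-j}a$. The factors multiply to at most $1+Ca^\kappa$. The errors sum geometrically because $\kappa p\ge2$. This gives (3.5). ∎

**Proof of Theorem 1(a).** Take $h=0$, $G=1$ and $p=L=2/\kappa$. By (3.5) with $a=a_0$, the functions $q_1(\cdot,a)$ are uniformly bounded on $Y$. By (3.5) again, they converge uniformly at rate $a^\kappa$. Now $q_1(\cdot,a)/\varepsilon$ is the density of a mollification of the law of $F^\varepsilon$, so its limit is a density $p^\varepsilon$ on $U$. Taking $a=|y_1-y_2|/\varepsilon$ in (3.6) shows that $p^\varepsilon$ is locally $\kappa$-Hölder. ∎

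From now on fix $n=2/\kappa$. Take $p=\varepsilon^{-2}$ and $a=\varepsilon^n$ in (3.5), and let $a'\to0$. The additive error is $\varepsilon^{-n}(C\varepsilon)^{1/\varepsilon^2}$. Therefore, for every $M$, uniformly on compact subsets of $U$,
$$\varepsilon p^\varepsilon(y)=(1+O(\varepsilon^2))\,\frac{\mathbb P(|F^\varepsilon-y|\le\varepsilon^{n+1})}{2\varepsilon^n}+O(e^{-M/\varepsilon^2}).\tag{3.7}$$

## 4. The logarithmic limit

**Lemma 6.** (i) If $h_j\rightharpoonup h$, then $\Phi^{h_j}\to\Phi^h$ boundedly and pointwise.

(ii) Given $L$ and a compact $Y\subset U$, there is $c>0$ with the following property. If $|h|\le L$ and $\Phi(h)\in Y$, then some unit vector $k$ satisfies
$$\pm\big(\Phi(h\pm\theta k)-\Phi(h)\big)\ge c\theta\qquad(0\le\theta\le1).$$

*Proof.* (i) Apply Lemma 3(ii) to $\Phi^{h_j}-\Phi^h$, with $f_j=K_{h_j-h}\sigma(\Phi^h)$.

(ii) With $\varepsilon=0$, (3.3) says that $V_r\ge cr$ for small $r$. Take $k=\Lambda_{t,x}\chi\sigma(\Phi^h)/V_r$. The field $X=\Phi^{h+\theta k}-\Phi^h$ vanishes up to time $t-\delta$, and
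$$X=\theta K_k\sigma(\Phi^h)+K_{h+\theta k}\big(\sigma(\Phi^h+X)-\sigma(\Phi^h)\big)+B\big(b(\Phi^h+X)-b(\Phi^h)\big).$$
Lemma 3 gives $\sup|X|\le C|\theta|r$. Then (3.1) gives $X(t,x)=\theta V_r+O(|\theta|r^{1+\alpha})$. Fix $r$ small. ∎

By (i), $I$ is lower semicontinuous and the infimum is attained when finite. By (ii) and the intermediate value theorem, for $h$ as in (ii),
$$\sqrt{2I(y)}\le|h|+|y-\Phi(h)|/c\qquad\text{if }|y-\Phi(h)|\le c.\tag{4.1}$$
Hence $D$ is open and $I$ is continuous on $D$.

**Proof of Theorem 1(b).** It suffices to prove the limit along $y_\varepsilon\to y\in U$.

*Upper bound.* Let $0<M<I(y)$. There is $c>0$ with $|\Phi(k)-y|\ge2c$ whenever $\frac12|k|^2\le M$. For controls with $\frac12\|v\|_\infty^2\le M/\varepsilon^2$, (2.1) gives $\|F^\varepsilon(W+v)-\Phi(\varepsilon v)\|_2\le C\varepsilon$. By (V),
$$\mathbb P(|F^\varepsilon-y|\le c)\le\exp\big(-(1-C\varepsilon^2)M/\varepsilon^2\big).$$
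Now (3.7) gives the upper bound. If $I(y)=0$, (3.7) alone suffices.

*Lower bound.* Let $W'$ be an independent copy of $W$, and put
$$W_i=\cos\frac{i\pi}{2j}\,W+\sin\frac{i\pi}{2j}\,W'\qquad(0\le i\le j).$$
The pairs $(W_i,W_{i+1})$ have the same law, and $W_0,W_j$ are independent. The difference $W_1-W_0$ is $2\sin(\pi/4j)$ times a cylindrical Wiener process. So Lemma 3, in the joint filtration, gives $\|F^\varepsilon(W_1)-F^\varepsilon(W_0)\|_p\le C\varepsilon\sqrt p/j$.

If $F^\varepsilon(W_0)>y\ge F^\varepsilon(W_j)$, some consecutive pair crosses the level $y$. Hence, for every $y$ and $a>0$,
$$\mathbb P(|F^\varepsilon-y|\le\varepsilon a)\ge\frac1j\,\mathbb P(F^\varepsilon>y)\,\mathbb P(F^\varepsilon\le y)-\Big(\frac{C\sqrt p}{ja}\Big)^p.\tag{4.2}$$
With $p=\varepsilon^{-2}$, $a=\varepsilon^n$ and $j=\lceil\varepsilon^{-n-2}\rceil$, the last term is at most $(C\varepsilon)^{1/\varepsilon^2}$.

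We may assume $y\in D$ and, by symmetry, $y\ge y_0$. By Lemma 6(ii) there is $h$ with $\Phi(h)>y$ and $\frac12|h|^2$ arbitrarily close to $I(y)$. There is also $h'$ of arbitrarily small norm with $\Phi(h')<y$: take $h'=0$ if $y>y_0$, and use Lemma 6(ii) if $y=y_0$. By (2.1) and (2.2),
$$\liminf\varepsilon^2\log\big[\mathbb P(F^\varepsilon>y_\varepsilon)\,\mathbb P(F^\varepsilon\le y_\varepsilon)\big]\ge-\tfrac12|h|^2-\tfrac12|h'|^2.$$
Combine this with (4.2) and (3.7). ∎

**Proof of Theorem 1(c).** Suppose $\sigma\ge\sigma_0$; the other sign is symmetric. Fix $\varepsilon\in[0,1]$ and $\theta\ne0$. Take $h=\theta r^{-2}\Lambda_{t,x}\chi$, so that $r|h|=|\theta|$.

Let $f(s)=\sup_{s'\le s,\,z}\|(u^{\varepsilon,h}-u^{\varepsilon,0})(s',z)\|_2$, which vanishes for $s\le t-\delta$. Using (3.1) for $S$ and $B$, and the Cauchy–Schwarz inequality in time for $K_h$, we get
$$f(s)^2\le Cr^{2\alpha}f(s)^2+Cr^2\int_0^s|h(s')|_{\mathcal H}^2\,(1+f(s')^2)\,ds'.$$
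By Gronwall's lemma, $f\le C_\theta$ for all small $r$. Therefore, in $L^2$ as $r\to0$,
$$F^{\varepsilon,h}=F^\varepsilon+K_h\sigma(u^{\varepsilon,h})(t,x)+o(1).$$
By (P1), $\theta^{-1}K_h\sigma(u^{\varepsilon,h})(t,x)\ge\sigma_0$.

For $\varepsilon=0$ this shows that the continuous map $\Phi$ is unbounded above and below, so $D=\mathbb R$. For $\varepsilon>0$ it shows, by (2.2), that $0<\mathbb P(F^\varepsilon>y)<1$ for all $y$. Then (4.2) with $j=\lceil a^{-2}\rceil$ and $p=3$ gives $q_1(y,a)\ge c_{\varepsilon,y}\,a$ for small $a$. Finally, (3.5) with $p=3/\kappa$ gives $\varepsilon p^\varepsilon(y)\ge\frac12q_1(y,a)-Ca^2>0$. ∎

## 5. Taylor expansion and the polynomial upper bound

Assume (Reg) from now on. For fields, $O(\cdot)$ refers to $[\cdot]_p$ for each fixed $p$. All bounds are uniform in $\varepsilon\le1$, in deterministic $h$ with $|h|\le L$, and in controls $k$ with $\|k\|_\infty\le L$.

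### 5.1 Expansion

Write $\sigma_h=\sigma(\Phi^h)$, $\sigma'_h=\sigma'(\Phi^h)$, and so on. Let $\mathcal G_hf$ be the solution of $X=f+K_h(\sigma_h'X)+B(b_h'X)$. The operator $\mathcal G_h$ is bounded by Lemma 3.

Put $\mathcal T=\varepsilon S+K_k$, $\rho=\varepsilon+\|k\|_\infty$ and $X=u^{\varepsilon,h+k}-\Phi^h$. Then $X=O(\rho)$, and
$$X=\mathcal G_h\Big[\mathcal T\sigma(\Phi^h+X)+K_h\big(\sigma(\Phi^h+X)-\sigma_h-\sigma_h'X\big)+B\big(b(\Phi^h+X)-b_h-b_h'X\big)\Big].\tag{5.1}$$
Define
$$X_1=\mathcal G_h\mathcal T\sigma_h,\qquad X_2=\mathcal G_h\big[\mathcal T(\sigma_h'X_1)+\tfrac12K_h(\sigma_h''X_1^2)+\tfrac12B(b_h''X_1^2)\big].$$
The operator $\mathcal T$ has norm $O(\rho)$. Taylor's formula and Hölder's inequality in (5.1) give first $X-X_1=O(\rho^2)$, and then $X-X_1-X_2=O(\rho^3)$.

Taking $\varepsilon=0$ shows that $\Phi\in C^1$ and, with $A$ bounded and symmetric,
$$T_h(k):=\Phi(h+k)-\Phi(h)-\langle\nabla\Phi(h),k\rangle=\tfrac12\langle Ak,k\rangle+O(|k|^3).\tag{5.2}$$
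Taking $k=0$ shows that
$$F^{\varepsilon,h}=\Phi(h)+\varepsilon N+\varepsilon^2R,\qquad\|R-Q\|_p\le C_p\varepsilon,\tag{5.3}$$
where the first identity defines $R$.

The operators $K_h$, $B$ and $\mathcal G_h$ preserve each Wiener chaos. So $N$ lies in the first chaos and $Q-\mathbb EQ$ in the second. A deterministic shift $W\mapsto W+k$ replaces $S$ by $S+K_k$, and terms linear in $S$ are centred. Hence
$$\mathbb EN(W+k)=\langle\nabla\Phi(h),k\rangle,\qquad\mathbb EQ(W+k)=\mathbb EQ+\tfrac12\langle Ak,k\rangle.$$
These identities determine the chaos kernels. Thus $A$ is Hilbert–Schmidt and, with $I_2$ the double Wiener integral,
$$N=W(\nabla\Phi(h)),\qquad Q=\mathbb EQ+\tfrac12I_2(A).\tag{5.4}$$

We need one mixed estimate. Let $X^0=\Phi^{h+k}-\Phi^h$, so $X-X^0=O(\varepsilon)$ by (2.1). Subtract from (5.1) the same identity with $\varepsilon=0$. Use the bound
$$|\sigma(\Phi^h+X)-\sigma(\Phi^h+X^0)-\sigma_h'(X-X^0)|\le C|X-X^0|(|X|+|X^0|)$$
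and its analogue for $b$. This gives $X-X^0-\varepsilon\mathcal N=O(\varepsilon\rho)$. With $k=\varepsilon v$, it follows that for controls with $\varepsilon\|v\|_\infty\le L$,
$$\|R(W+v)-\varepsilon^{-2}T_h(\varepsilon v)\|_2\le C(1+\|v\|_\infty).\tag{5.5}$$

### 5.2 Tails of the remainder

Fix an orthonormal basis $(e_i)$ of $H$. Let $\Pi_j$ be the projection onto the first $j$ vectors, and put $\Pi_jW=\sum_{i\le j}W(e_i)e_i$.

**Lemma 7.** Given $L,\eta>0$, there is $j$ such that $|T_h(k)|\le\eta\rho^2$ whenever $|h|\le L$, $|k|\le\rho\le L$ and $|\Pi_jk|\le\rho/j$.

*Proof.* Otherwise there are counterexamples $(h_j,k_j,\rho_j)$ for all $j$. Then $\hat k_j=k_j/\rho_j\rightharpoonup0$, and along a subsequence $h_j\rightharpoonup h$.

By Lemma 6(i) and (P3), $\Lambda_P\sigma_{h_j}$ converges in norm. So $K_{\hat k_j}\sigma_{h_j}\to0$ pointwise. By Lemma 3(ii), the uniformly bounded fields $Z_j=(\Phi^{h_j+k_j}-\Phi^{h_j})/\rho_j$ tend to $0$ pointwise.

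The fields $E_j=\rho_j^{-2}(\Phi^{h_j+k_j}-\Phi^{h_j}-\mathcal G_{h_j}K_{k_j}\sigma_{h_j})$ are also uniformly bounded. By (5.1), $E_j=\mathcal G_{h_j}f_j$ with
$$|f_j(P)|\le C\big|\Lambda_P(|Z_j|+Z_j^2)\big|+CB(Z_j^2)(P)\to0.$$
Lemma 3(ii) gives $\rho_j^{-2}T_{h_j}(k_j)=E_j(t,x)\to0$, a contradiction. ∎

**Lemma 8.** Given $L$, there are $j$ and $\ell_0$ such that, for $|h|\le L$ and $\ell_0\le\ell\le L/\varepsilon^2$,
$$\mathbb P(|R|\ge\ell,\ |\Pi_jW|\le1)\le e^{-L\ell}.$$

*Proof.* Choose $j$ by Lemma 7, with bound $2L$ and $\eta=1/(8L)$. Let $\frac12\|v\|_\infty^2\le2L\ell$ and $\rho=2\varepsilon\sqrt{L\ell}\le2L$. If $|\Pi_jv|\le2\sqrt{L\ell}/j$, then $\varepsilon^{-2}|T_h(\varepsilon v)|\le\ell/2$.

So if $W+v$ lies in the event in question, then either $|\Pi_jW|\ge2\sqrt{L\ell}/j-1$, or the error in (5.5) is at least $\ell/2$. That error has $L^2$-norm $O(\sqrt\ell)$. For large $\ell$ the two alternatives have total probability at most $1/2$. Apply (V) with $M=2L\ell$. ∎

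### 5.3 Proof of the upper bound in Theorem 2(a)

Let $I^*=\max_YI$. There is $L_1$ such that
$$\Psi_y(h):=\tfrac12|h|^2+L_1|\Phi(h)-y|\ge I(y)\qquad(h\in H,\ y\in Y).\tag{5.6}$$
This is trivial if $\frac12|h|^2\ge I^*$. Otherwise it follows from (4.1) when $|\Phi(h)-y|$ is below a small constant, and by taking $L_1$ large when it is not.

Let $\Pi=\Pi_j$, with $j$ chosen below, and let $L_0=\sqrt{4I^*+1}$. Since $\mathbb Ee^{|\Pi W|^2/4}=2^{j/2}$,
$$\mathbb P(|\varepsilon\Pi W|>L_0)\le2^{j/2}e^{-I^*/\varepsilon^2}.$$
Cover the ball of radius $L_0$ in $\Pi H$ by $C\varepsilon^{-2j}$ balls of radius $\varepsilon^2$, with centres $\zeta$ in that ball. By (3.7), it suffices to show that
$$\mathbb P(|F^\varepsilon-y|\le\varepsilon^2,\ |\varepsilon\Pi W-\zeta|\le\varepsilon^2)\le Ce^{-I(y)/\varepsilon^2}.\tag{5.7}$$

By Lemma 6(i), $\Psi_y$ has a minimizer $h$ on $\{\Pi h=\zeta\}$. Comparison with $\zeta$ gives $|h|\le L_2$, with $L_2$ independent of $j$. The first-order condition provides $\lambda\in[-L_1,L_1]$ such that
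$$(1-\Pi)(h-\lambda\nabla\Phi(h))=0,\qquad\lambda(y-\Phi(h))=L_1|y-\Phi(h)|.$$
(When $\Phi(h)=y$, this follows from $|\langle h,k\rangle|\le L_1|\langle\nabla\Phi(h),k\rangle|$ for $k\in\ker\Pi$.)

Apply (2.2) with this $h$. On the shifted event, $|\Pi W|\le\varepsilon$ and $|\Phi(h)-y+\varepsilon N+\varepsilon^2R|\le\varepsilon^2$. Hence $W(h)=\lambda N+O(\varepsilon)$ there, and
$$-\frac{|h|^2}{2\varepsilon^2}-\frac{W(h)}\varepsilon=-\frac{\Psi_y(h)}{\varepsilon^2}+\lambda R+O(1).$$
Use this and (5.6) on $\{|R|\le L/\varepsilon^2\}$, and Cauchy–Schwarz on the complement. The left side of (5.7) is then at most
$$Ce^{-I(y)/\varepsilon^2}\,\mathbb E\big[e^{L_1|R|};\,|\Pi W|\le1,\ |R|\le L/\varepsilon^2\big]+e^{L_2^2/2\varepsilon^2}\,\mathbb P(|\varepsilon^2R|>L)^{1/2}.$$

For $p=\varepsilon^{-2}$, (2.1) and (5.4) give $\|\varepsilon^2R\|_p\le C$. So the last probability is at most $(C/L)^{1/\varepsilon^2}$. Choose $L\ge\max(L_1+1,L_2)$, independently of $j$, so that the second term is at most $e^{-I^*/\varepsilon^2}$. Then choose $j$ by Lemma 8, which makes the expectation bounded. This proves (5.7), and the upper bound follows with $\nu=2j+n+1$. ∎

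## 6. The exact prefactor

Let $y$ lie in a compact set $Y\subset D$, and let $h\in\mathcal M(y)$. Lemma 6(ii) gives $|\nabla\Phi(h)|\ge c$. Hence $h=\lambda\nabla\Phi(h)$ with $|\lambda|\le C|h|$, and $W(h)=\lambda N$.

Put $a=\varepsilon^n$. On $\{|N+\varepsilon R|\le a\}$ we have $-W(h)/\varepsilon=\lambda R+O(\varepsilon)$. So for any Borel set $\mathcal O$, (2.2) gives
$$\frac{e^{I(y)/\varepsilon^2}}{2a}\,\mathbb P(|F^\varepsilon-y|\le\varepsilon a,\,W\in\mathcal O)=\frac{1+O(\varepsilon)}{2a}\,\mathbb E\big[e^{\lambda R};\,|N+\varepsilon R|\le a,\ W+h/\varepsilon\in\mathcal O\big].\tag{6.1}$$

Let $\xi=W(\mathbf e)=N/|\nabla\Phi(h)|$. By (5.4),
$$Q=Q^\perp+\xi\,W\big(A\mathbf e-\langle A\mathbf e,\mathbf e\rangle\mathbf e\big)+\tfrac12\langle A\mathbf e,\mathbf e\rangle\xi^2,\tag{6.2}$$
where
$$Q^\perp=\mathbb EQ-\tfrac12\langle A\mathbf e,\mathbf e\rangle+\tfrac12\sum_ia_i(\xi_i^2-1)$$
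and $\xi,\xi_1,\xi_2,\dots$ are independent standard Gaussians. Define
$$\mathsf Z_\varepsilon(\ell)=\frac1{2a}\mathbb E\big[e^{\lambda R};\,|N+\varepsilon R|\le a,\ |R|\le\ell\big],\qquad\mathsf Z_0(\ell)=\frac{\mathbb E[e^{\lambda Q^\perp};\,|Q^\perp|\le\ell]}{\sqrt{2\pi}\,|\nabla\Phi(h)|}.$$
Gaussian integration shows that $\mathsf Z_0(\ell)\uparrow\mathsf C(h)$ as $\ell\to\infty$, whether or not $h$ is degenerate.

### 6.1 A local limit theorem

**Lemma 9.** Fix $K$. Uniformly in $y\in Y$, $h\in\mathcal M(y)$ and $2\le\ell\le K\log(1/\varepsilon)$,
$$(1-o(1))\,\mathsf Z_0(\ell-2)-o(1)\le\mathsf Z_\varepsilon(\ell)\le(1+o(1))\,\mathsf Z_0(\ell+2)+o(1).$$

*Proof.* Let $\mathbb E_r$ denote conditional expectation given $\mathscr F_{t-\delta_r}$. By (3.2), $\|(1-\mathbb E_r)F^{\varepsilon',h}\|_p\le C_p\varepsilon'r$ for every $\varepsilon'\le1$. Dividing by $\varepsilon'$ and letting $\varepsilon'\to0$ gives $\|(1-\mathbb E_r)N\|_p\le C_pr$. Then (5.3) with $\varepsilon'=\sqrt r$ gives $\|(1-\mathbb E_r)Q\|_p\le C_p\sqrt r$.

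Let $\tilde Q=\mathbb E[Q\mid\mathscr G_{\sqrt\varepsilon}]$. Since $r(\sqrt\varepsilon)\le\varepsilon^{1/3}$, we have $\|Q-\tilde Q\|_p\le C_p\varepsilon^{1/6}$. By (5.3), (6.2) and Markov's inequality, the following hold outside an event whose probability is smaller than every power of $\varepsilon$:
$$|R-\tilde Q|\le\varepsilon^{1/8},\qquad|\varepsilon R|\le\varepsilon^{3/4},\qquad|\tilde Q-Q^\perp|\,1_{|N|\le2\sqrt\varepsilon}\le\varepsilon^{1/8}.$$
All weights below are bounded by a fixed power of $1/\varepsilon$, so this event contributes $o(1)$.

Let $G=e^{\lambda\tilde Q}1_{|\tilde Q|\le\ell+1}$. Then
$$\begin{aligned}
\mathsf Z_\varepsilon(\ell)&\le\frac{1+o(1)}{2a}\,\mathbb E[G;|N+\varepsilon R|\le a]+o(1)\\
&=\frac{1+o(1)}{2\sqrt\varepsilon}\,\mathbb E[G;|N+\varepsilon R|\le\sqrt\varepsilon]+o(1)\\
&\le\frac{1+o(1)}{2\sqrt\varepsilon}\,\mathbb E\big[e^{\lambda Q^\perp};\,|Q^\perp|\le\ell+2,\ |N|\le\sqrt\varepsilon+\varepsilon^{3/4}\big]+o(1).
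\end{aligned}$$
The middle step is Lemma 5 for $F^{\varepsilon,h}$, with weight $e^{-|\lambda|(\ell+1)}G$ and a large fixed $p$. Independence of $N$ and $Q^\perp$ now gives the upper bound.

The same three steps with $\ell-1$, $\ell-2$ and $\sqrt\varepsilon-\varepsilon^{3/4}$ give the lower bound. ∎

**Lower bound in Theorem 2(a).** The quantities $\|Q^\perp\|_2$, $|\lambda|$ and $|\nabla\Phi(h)|$ are uniformly bounded. So $\mathsf Z_0(\ell-2)\ge c$ for some fixed $\ell$. Combine (3.7), (6.1) with $\mathcal O$ the whole space, and Lemma 9. ∎

Letting $\ell\to\infty$ in the same argument gives
$$\liminf\varepsilon e^{I(y)/\varepsilon^2}p^\varepsilon(y)\ge\mathsf C(h).$$
This proves Theorem 2(b) when some minimizer is degenerate.

If $y=y_0$, the only minimizer is $h=0$, and $\lambda=0$. Lemma 5 with $G=1$ at scale $\sqrt\varepsilon$, together with (5.3), gives $\varepsilon p^\varepsilon(y_0)\to(\sqrt{2\pi}|\nabla\Phi(0)|)^{-1}=\mathsf C(0)$.

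### 6.2 Nondegenerate minimizers

It remains to treat $y\ne y_0$, so that $\lambda\ne0$, when all minimizers are nondegenerate. Since $A$ is compact, for each minimizer $h$ there is $\theta\in(0,1/4)$ with
$$\lambda\langle Ak,k\rangle\le(1-4\theta)|k|^2+C\langle\nabla\Phi(h),k\rangle^2\qquad(k\in H).\tag{6.3}$$

**Lemma 10.** There are $\rho_0,\ell_0>0$ such that, for $\ell_0\le\ell\le\rho_0^2/\varepsilon^2$,
$$\mathbb P\big(|N+\varepsilon R|\le1,\ \ell\le|R|\le\ell+1,\ \lambda R>0\big)\le e^{-(1+\theta)|\lambda|\ell}.$$

*Proof.* Take $\rho_0\le1$ and a control with $\frac12\|v\|_\infty^2\le(1+2\theta)|\lambda|\ell$. By (5.2) and (5.5),
$$\lambda R(W+v)\le\tfrac\lambda2\langle Av,v\rangle+C\rho_0\ell+\Xi,\qquad\|\Xi\|_2\le C\sqrt\ell.$$
Suppose $W+v$ lies in the event in question. Then
$$|N+\langle\nabla\Phi(h),v\rangle|\le1+\varepsilon(\ell+1)\le2+\rho_0\sqrt\ell.$$
So (6.3) gives
$$|\lambda|\ell\le(1-2\theta)|\lambda|\ell+C(N^2+1)+C\rho_0\ell+\Xi.$$
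For $\rho_0$ small this forces $\theta|\lambda|\ell\le C(N^2+1)+\Xi$, which has probability $O(\ell^{-1/2})$. Apply (V). ∎

**End of the proof of Theorem 2(b).** If $h$ and $h+k$ both lie in $\mathcal M(y)$, then
$$\langle\nabla\Phi(h),k\rangle=-T_h(k),\qquad\tfrac12|k|^2=-\langle h,k\rangle=\lambda T_h(k).\tag{6.4}$$
By (5.2) and (6.3), this is impossible for small $k\ne0$. The set $\mathcal M(y)$ is weakly compact and lies on a sphere, so it is norm compact. It is therefore finite, say $\mathcal M(y)=\{h_i\}$.

Let $\Pi$ now be the projection onto the span of the $h_i$. For small $\eta>0$, the sets $\mathcal O_i=\{|\varepsilon\Pi W-h_i|<\eta\}$ are disjoint.

By weak compactness and Lemma 6(i), there is $c>0$ such that every $k$ with $\frac12|k|^2\le I(y)+2c$ and $|\Phi(k)-y|\le c$ satisfies $\min_i|\Pi k-h_i|<\eta/2$. By (2.1) and (V), for small $\varepsilon$,
$$\mathbb P\Big(|F^\varepsilon-y|\le\varepsilon a,\ W\notin\bigcup_i\mathcal O_i\Big)\le e^{-(I(y)+c)/\varepsilon^2}.\tag{6.5}$$

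Consider (6.1) with $h=h_i$ and $\mathcal O=\mathcal O_i$. The shifted constraint is $|\varepsilon\Pi W|<\eta$. Since $\nabla\Phi(h_i)=h_i/\lambda\in\Pi H$, on the event in (6.1) we have
$$|\varepsilon^2R|\le\varepsilon a+\eta|\nabla\Phi(h_i)|\le\rho_0^2,$$
provided $\eta$ and $\varepsilon$ are small.

Let $\ell_\varepsilon=K\log(1/\varepsilon)$. Summing Lemma 10 over unit intervals, the region $\{|R|>\ell_\varepsilon,\ \lambda R>0\}$ contributes $O(\varepsilon^{\theta|\lambda|K-n})$. The region $\{|R|>\ell_\varepsilon,\ \lambda R<0\}$ contributes $O(\varepsilon^{|\lambda|K-n})$. Both tend to $0$ for $K$ large.

On $\{|R|\le\ell_\varepsilon\}$ the weight is polynomially bounded, and the constraint $|\varepsilon\Pi W|<\eta$ fails with exponentially small probability. So this region contributes $\mathsf Z_\varepsilon(\ell_\varepsilon)+o(1)$, which tends to $\mathsf C(h_i)$ by Lemma 9. Sum over $i$, and use (6.5) and (3.7). ∎

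**Proof of Theorem 2(c).** As $y\to y_0$ we have $I(y)\to0$, so $\lambda\to0$ uniformly over $\mathcal M(y)$. Thus $|\lambda|\,\|A\|<1$ for $y$ near $y_0$, which gives nondegeneracy. By (6.4) and (5.2), the difference $k$ of two minimizers satisfies $|k|^2\le C|\lambda||k|^2$, so $k=0$. ∎

## 7. Example: the parabolic Anderson model

This model is excluded by the ellipticity assumption of [SS].

**Corollary 11.** Consider $\partial_tu=\Delta u+\varepsilon u\dot W$ on $\mathbb R^d$, where $\Gamma\ne0$ satisfies Dalang's condition. Let the initial datum $u_0\ge0$ be bounded, continuous and not identically zero. Then $D=(0,\infty)$. For every $0<y\le y_0$ there is a unique minimizer $h_y$, it is nondegenerate, and
$$p^\varepsilon(y)\sim\mathsf C(h_y)\,\varepsilon^{-1}e^{-I(y)/\varepsilon^2}.$$

*Proof.* For $h$ continuous in time with values in Schwartz space, the Feynman–Kac formula gives
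$$\Phi(h)=\mathbb E_x\Big[u_0(X_t)\exp\int_0^t(\Gamma*h)(t-s,X_s)\,ds\Big],$$
where $X$ is Brownian motion with generator $\Delta$. By density, $\Phi$ is nonnegative and convex on $H$. Taking real multiples of a fixed Gaussian function for $h$ shows that the range of $\Phi$ contains $(0,\infty)$. So $D=(0,\infty)$.

Let $0<y\le y_0$. The closed convex set $\{\Phi\le y\}$ has a unique point $h_y$ of least norm. By continuity along rays, $\Phi(h_y)=y$, so $\mathcal M(y)=\{h_y\}$. Its multiplier satisfies $\lambda\le0$, since otherwise shrinking $h_y$ slightly would decrease $\Phi$. Convexity gives $A\ge0$, so $\lambda a_i\le0$ for all $i$. Apply Theorem 2(b). ∎
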